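\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{\textbf{The length of a seed bank tree: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez Casanova, Pe\~naloza and Siri-J\'egousse showed that the total
length of the seed bank coalescent started from $n$ active lineages, divided by
$\log n$, converges in probability to $2(1+c_1/c_2)$, where $c_1$ and $c_2$ are
the deactivation and activation rates. We give a short, self-contained proof,
which consists in applying the generator to the function $\log(i^2+j)$ of the
numbers $i$ and $j$ of active and dormant lineages. It yields convergence in
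$L^1$, with a rate, for the total, active and inactive lengths.
\end{abstract}

{\small\noindent{\bf Keywords}: Seed bank coalescent, Branch lengths,
Dynkin's formula, Lyapunov function.}

\section{Introduction}

In many plant and microbial species, an individual can stay dormant for a long
time before it reproduces. Looking backwards in time, a dormant ancestral
lineage cannot merge with any other, so dormancy lengthens genealogies. An
early coalescent model of this effect is that of Kaj, Krone and Lascoux
\cite{KKL}. When dormancy lasts for times comparable to the population size,
the genealogy is described by the \textit{seed bank coalescent} of Blath,
Gonz\'alez Casanova, Kurt and Wilke-Berenguer \cite{BGKW}, which Lambert and Ma
\cite{LM} also obtained from a metapopulation model.

The length of the genealogical tree matters because it governs the number of
mutations in a sample. For a fixed sample size, moments of such quantities can
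be computed by recursion \cite{BGEKW} or by matrix methods \cite{HSB}. For
large samples, the law of large numbers for the length is the main theorem of
Gonz\'alez Casanova, Pe\~naloza and Siri-J\'egousse \cite{GPS}. Their proof is
the only one we know of. It first determines the state of the process when a
lineage reactivates for the first time, through couplings with two auxiliary
coalescents. It then splits the active length into three pieces and the
inactive length into two. The last active piece is compared with a third
auxiliary process, by means of Lemmas 4.10 and 4.11 of \cite{BGKW}.

In this note we treat the whole tree at once. We exhibit a function of the
state whose drift is minus the number of lineages, up to a square root error.
The length is then close to the initial value of this function. The argument
uses no coupling and no earlier result on coalescents, only basic properties of
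finite Markov chains. It does not recover the description of the successive
phases of the tree, which is a separate contribution of \cite{GPS}.

The general method is classical. Lemma \ref{lemmoments} below is Dynkin's
formula together with the second order case of Kac's moment formula; see
\cite[Section 2]{HSB} for a matrix version applied to coalescents. Berestycki,
Berestycki and Limic \cite{BBL} used the drift of the logarithm of the number
of blocks to study $\Lambda$-coalescents and their lengths, and further laws of
large numbers for those lengths are in \cite{DK}. Taking a power of a Lyapunov
function, as we do in Lemma \ref{lemerror}, is a standard device for passage
times, see for instance \cite{MP}. Our contribution is the choice of the
function.

\subsection{Main results}

Fix $c_1,c_2>0$. Active lineages are called \textit{plants} and dormant
lineages are called \textit{seeds}. Branch lengths depend on the seed bank
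coalescent only through the numbers $N(t)$ of plants and $M(t)$ of seeds. The
pair $X(t)=(N(t),M(t))$ is the Markov chain with transitions
\[
(i,j)\longrightarrow
\left\{\begin{array}{lll}
(i-1,j)   & \text{at rate } \binom i2 & \text{(coalescence)},\\[2pt]
(i-1,j+1) & \text{at rate } c_1i      & \text{(deactivation)},\\[2pt]
(i+1,j-1) & \text{at rate } c_2j      & \text{(activation)}.
\end{array}\right.
\]
The most recent common ancestor is reached at
$\sigma=\inf\{t\ge0:N(t)+M(t)=1\}$. When $X(0)=(n,0)$, the \textit{active},
\textit{inactive} and \textit{total lengths} are
\[
A_n=\int_0^{\sigma}N(t)\,dt,\qquad I_n=\int_0^{\sigma}M(t)\,dt,\qquad
L_n=A_n+I_n .
\]

\begin{thm}\label{thmL}
There is a constant $C$, depending only on $c_1$ and $c_2$, such that for all
$n\geq2$,
\begin{equation}\label{eqL}
\E\left|L_n-2\left(1+\frac{c_1}{c_2}\right)\log n\right|\leq C\sqrt{\log n}.
\end{equation}
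In particular, $L_n/\log n\to2(1+c_1/c_2)$ in $L^1$ and in probability as
$n\to\infty$. Moreover,
\begin{equation}\label{eqAI}
\E\left|A_n-2\log n\right|\leq C\sqrt{\log n}
\qquad\text{and}\qquad
\E\left|I_n-\frac{2c_1}{c_2}\log n\right|\leq C\sqrt{\log n}.
\end{equation}
\end{thm}

The corresponding limits in probability are Theorems 1.1, 4.1 and 4.2 of
\cite{GPS}. The consequence for mutations drawn there also holds in $L^1$.

\begin{corollary}\label{corS}
Let $S_n$ be the number of mutations when these fall on all branches at rate
$\mu$, so that, given the tree, $S_n$ is Poisson with mean $\mu L_n$. Then
$S_n/\log n\to2\mu(1+c_1/c_2)$ in $L^1$ and in probability.
\end{corollary}

Section \ref{secgen} contains the generator computation. The theorem and its
corollary are deduced from it in Section \ref{seclength}.

\section{The generator of the block-counting process}\label{secgen}

We stop $X$ at time $\sigma$. The last jump is a coalescence, so the stopped
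chain lives on $\{(i,j)\in\mathbb Z_+^2:i+j\geq2\}\cup\{(1,0)\}$, and $(1,0)$
is absorbing. The total number of lineages never increases, and $(1,0)$ can be
reached from every state. Hence, from any starting point $x$, the process is a
finite absorbing Markov chain and $\sigma$ has finite moments of all orders.
This justifies the exchanges of integrals and expectations below.

Write $q(x,y)$ for the jump rates of the stopped chain. For a real function $u$
on the state space, set
\[
Qu(x)=\sum_{y\neq x}q(x,y)\big(u(y)-u(x)\big),\qquad
\Gamma u(x)=\sum_{y\neq x}q(x,y)\big(u(y)-u(x)\big)^2,
\]
and
\[
J(u)=\int_0^\sigma u(X(t))\,dt .
\]
We regard $i$, $j$ and $k=i+j$ as functions of the state. Thus $A_n=J(i)$,
$I_n=J(j)$ and $L_n=J(k)$ when $X(0)=(n,0)$. Constants implied by $O(\cdot)$
depend only on $c_1$ and $c_2$, and the estimates hold for all states with
$k\geq2$, or for all $n\geq2$.

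\begin{lemma}\label{lemmoments}
If $u(1,0)=0$, then for every starting point $x$,
\[
\E_x[J(-Qu)]=u(x)\qquad\text{and}\qquad
\Var_x\big(J(-Qu)\big)=\E_x[J(\Gamma u)].
\]
\end{lemma}

\begin{proof}
Both $u$ and $Qu$ vanish at $(1,0)$, so the first identity follows by
integrating $\frac{d}{dt}\E_x[u(X(t))]=\E_x[Qu(X(t))]$ over $[0,\infty)$. By
the Markov property at time $s$ and the first identity,
\[
\E_x[J(-Qu)^2]
=2\,\E_x\left[\int_0^\infty Qu(X(s))\int_s^\infty Qu(X(t))\,dt\,ds\right]
=\E_x[J(-2u\,Qu)].
\]
Since $-2u\,Qu=\Gamma u-Q(u^2)$, the first identity applied to $u^2$ shows that
this equals $\E_x[J(\Gamma u)]+u(x)^2$.
\end{proof}

We therefore look for a function whose drift is close to $-i$. In the Kingman
coalescent, $2\log i$ would do. Here, activations make this function jump too
much when plants are few, and the remedy is to add $j$ to $i^2$ inside the
logarithm.

\begin{lemma}\label{lemf}
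The function $f=\log(i^2+j)$ satisfies
\[
Qf=-i+O(\sqrt k)\qquad\text{and}\qquad\Gamma f=O(1).
\]
\end{lemma}

\begin{proof}
Let $w=i^2+j$. A coalescence, a deactivation and an activation change $w$ by
$1-2i$, $2-2i$ and $2i$, respectively. Therefore
\[
Qw=\binom i2(1-2i)+c_1i(2-2i)+2c_2ij=-i^3+2c_2ij+O(w).
\]
Every possible jump changes $w$ by at most $2i$, and the total jump rate is
$O(w)$, so $\Gamma w=O(i^2w)=O(w^2)$.

A jump multiplies $w$ by a factor $1+z\geq1/4$. Indeed, $w$ cannot decrease if
$i\leq1$, and $(i-1)^2\geq i^2/4$ if $i\geq2$. Uniformly in $z\geq-3/4$, we have
$\log(1+z)=O(|z|)$ and $\log(1+z)=z+O(z^2)$. The first estimate gives
$\Gamma f=O(\Gamma w/w^2)=O(1)$. The second, together with $i^3=iw-ij$, gives
\[
Qf=\frac{Qw}{w}+O\left(\frac{\Gamma w}{w^2}\right)
=-i+(1+2c_2)\frac{ij}{w}+O(1).
\]
Finally, $ij/w\leq\sqrt j/2$ because $w\geq2i\sqrt j$.
\end{proof}

\section{Branch lengths}\label{seclength}

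From now on $X(0)=(n,0)$. Define
\[
F=\left(1+\frac{c_1}{c_2}\right)\log(i^2+j)+\frac{j}{c_2}.
\]
Then $F(1,0)=0$, and $F(n,0)=2(1+c_1/c_2)\log n$ is the centering in
\eqref{eqL}. For $k\geq2$ we have $0<F=O(k)$, since $k\leq i^2+j\leq k^2$.
The transition rates give $Qj=c_1i-c_2j$ and $\Gamma j=c_1i+c_2j$. Combining
this with Lemma \ref{lemf} and the inequality
$\Gamma(u+v)\leq2\Gamma u+2\Gamma v$, we obtain
\begin{equation}\label{eqF}
QF=-k+O(\sqrt k)\qquad\text{and}\qquad\Gamma F=O(k).
\end{equation}

\subsection{The total length}

The error in \eqref{eqF} is controlled by the drift of $\sqrt F$.

\begin{lemma}\label{lemerror}
We have $\E[J(\sqrt k)]=O(\sqrt{\log n})$.
\end{lemma}

\begin{proof}
Choose constants $k_0\geq2$ and $a>0$ such that $QF\leq-k/2$ and $F\leq a^2k$
whenever $k>k_0$. At such states, by concavity of the square root,
\[
Q\sqrt F\leq\frac{QF}{2\sqrt F}\leq-\frac{\sqrt k}{4a}.
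\]
Only finitely many states have $k\leq k_0$, so there is a constant $b>0$ such
that
\[
\sqrt k\leq-4a\,Q\sqrt F+b\,\mathbf 1_{\{k\leq k_0\}}
\]
at every state. Apply $J$ and take expectations. Using Lemma \ref{lemmoments}
for the first term, and the strong Markov property at the entrance time of
$\{k\leq k_0\}$ for the second, we get
\[
\E[J(\sqrt k)]\leq4a\sqrt{F(n,0)}+b\max_{y:\,k(y)\leq k_0}\E_y[\sigma].
\]
The maximum is finite, and neither it nor $a$ and $b$ depend on $n$.
\end{proof}

\begin{proof}[Proof of \eqref{eqL}]
Let $Y_n=J(-QF)$. Since $L_n=J(k)$, the first estimate in \eqref{eqF} and Lemma
\ref{lemerror} give
\[
\E|L_n-Y_n|=O(\sqrt{\log n}).
\]
By Lemma \ref{lemmoments}, $\E[Y_n]=F(n,0)$, and hence $\E[L_n]=O(\log n)$. By
the same lemma and the second estimate in \eqref{eqF},
\[
\Var(Y_n)=\E[J(\Gamma F)]=O(\E[L_n])=O(\log n).
\]
We conclude that
\[
\E|L_n-F(n,0)|\leq\E|L_n-Y_n|+\sqrt{\Var(Y_n)}=O(\sqrt{\log n}).\qedhere
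\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corS}]
Combine \eqref{eqL} with $\E[(S_n-\mu L_n)^2]=\mu\E[L_n]$ and
$\E[L_n]=O(\log n)$.
\end{proof}

\subsection{The active and inactive lengths}

\begin{proof}[Proof of \eqref{eqAI}]
Lemmas \ref{lemf} and \ref{lemerror} give $\E|A_n-J(-Qf)|=O(\sqrt{\log n})$. By
Lemma \ref{lemmoments}, the variable $J(-Qf)$ has mean $f(n,0)=2\log n$ and
variance $\E[J(\Gamma f)]=O(\E[L_n])=O(\log n)$. This proves the bound for
$A_n$. The bound for $I_n=L_n-A_n$ then follows from \eqref{eqL}, and the proof
of Theorem \ref{thmL} is complete.
\end{proof}

\begin{rem}
Lemma \ref{lemmoments} with $u=j$ gives $c_1\E[A_n]=c_2\E[I_n]$ for every
$n\geq2$. This identity is reported in \cite{GPS} on the basis of the numerical
methods of \cite{HSB}.
\end{rem}

\end{document}
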